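\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\ca}{\mathcal A}
\newcommand{\cb}{\mathcal B}
\newcommand{\cc}{\mathcal C}
\newcommand{\ce}{\mathcal E}
\newcommand{\cp}{\mathcal P}
\newcommand{\cq}{\mathcal Q}
\newcommand{\cw}{\mathcal W}
\newcommand{\Bor}{\mathscr F}
\newcommand{\hmu}{\widehat\mu}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Prefix codes and uniqueness of expanding equilibrium states}
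\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37D35, 37D25.}

\begin{abstract}
We give a short proof of a theorem of Pinheiro and Varandas: for a strongly
transitive map with non-degenerate critical set, a H\"older continuous potential
has at most one equilibrium state among the expanding measures. We show that
prefix-free families of inverse branches obey a Kraft inequality, which two
different equilibrium states would violate. The proof uses no inducing scheme,
countable Markov shift or transfer operator, and it applies to $C^1$ maps.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Since the work of Sinai, Ruelle and Bowen on uniformly hyperbolic systems (see
\cite{Bo75}), the usual way to prove that an equilibrium state is unique has been
to code the dynamics by a Markov shift. When the hyperbolicity is not uniform the
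shift has infinitely many states, and both the construction of the coding and the
thermodynamic formalism of the shift become substantial tasks.

\smallskip
Pinheiro and Varandas \cite[Theorem~A]{PV} carried out this program for the
expanding measures of a strongly transitive map, allowing critical and singular
points and an arbitrary H\"older potential. They lift each ergodic equilibrium
state to an induced Markov map, by the theory of zooming times and nested sets of
\cite{Pi11}. The results of Sarig \cite{Sa99} and of Buzzi and Sarig \cite{BS03}
show that the lift has full support. This lets them lift two such states to one
further induced map, where \cite{BS03} applies again.

\smallskip
In this article we deduce their theorem directly from textbook ergodic theory.
Normalize the pressure to be zero and weigh each inverse branch of an iterate of
the map by the exponential of the sum of the potential along it. Call a finite
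family of branches a \emph{code} if none of them continues another. The proof has
three steps.
\begin{enumerate}
\item A code that contracts a ball into itself has total weight at most $1$.
Otherwise it would generate a horseshoe of positive pressure.
\item An ergodic equilibrium state yields codes of arbitrarily long typical
branches with total weight at least some fixed $c>0$. They are obtained by
stopping a random backward orbit at a suitable time.
\item Given two such states, take $m$ codes of the first, at very different
lengths, and continue them all by one long code of the second. A Birkhoff sum
detects the scale at which the switch took place, so the result is still a code.
Its weight is at least $mc^2$, which contradicts the first step when $m$ is large.
\end{enumerate}

\subsection*{Historical background and related works}

Uniqueness theorems for particular classes of non-uniformly expanding maps and
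potentials of small variation can be found in \cite{VV,Li}. A general approach,
different from that of \cite{PV}, is due to Lima, Obata and Poletti \cite{LOP}.
Extending \cite{BCS} to non-invertible maps with singularities, they code
homoclinic classes by irreducible countable Markov shifts and obtain at most one
adapted hyperbolic measure of maximal entropy in each class.

\smallskip
The closest precedent we know for our strategy is the work of Pavlov \cite{Pa} on
expansive systems with non-uniform specification, where orbit segments of two
ergodic equilibrium states are glued together to contradict a counting bound of
the kind introduced by Bowen \cite{Bo74}. Here we have no such bound for the set
of all orbit segments of a given length. We use codes of variable length instead,
and to our knowledge this is the new point.

\smallskip
The separate ingredients are known. Step (1) combines horseshoes made of inverse
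branches \cite{PU,Ge} with Karush's proof \cite{Ka} of the Kraft--McMillan
inequality. Step (2) uses a one-sided form of the recurrence theorem of Kesten and
Atkinson \cite{Ke,At}, and it takes from \cite{PV} the idea of appending a fixed
branch, given by strong transitivity, to a long contracting one. The lemmas of
Section~\ref{sec:exp} are versions of classical facts \cite{Le,Ma,PU}, with the
$C^1$ case handled by passing to an iterate as in \cite{ABC}. We prove all of
these ingredients below.

\section{Statement of the main results}

Throughout, $M$ is a compact Riemannian manifold, with or without boundary,
$\cc\subset M$ is closed and nowhere dense, and $f:M\setminus\cc\to M$ is a $C^1$
local diffeomorphism (in particular, an open map). Put
$d(x)=\min\{1,\dist(x,\cc)\}$, with $d\equiv1$ if $\cc=\emptyset$. Our only
condition near the {\bf\em critical/singular set} $\cc$ is that, for some
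$C_0,\beta>0$,
\begin{equation}\tag{C1}\label{C1}
\big|\log\|Df(x)v\|\big|\le C_0+\beta\,|\log d(x)|
\quad\text{for all $x\notin\cc$ and all unit vectors $v\in T_xM$.}
\end{equation}
The map is {\bf\em strongly transitive} if $\bigcup_{k\ge n}f^{-k}(x)$ is dense in
$M$ for all $x\notin\cc$ and $n\ge0$.

\begin{Definition}
The set $\ce(f)$ of {\bf\em expanding measures} consists of the $f$-invariant
probabilities $\mu$ such that $\log d\in L^1(\mu)$ and, at $\mu$-almost every
point, all Lyapunov exponents are positive and finite.
\end{Definition}

As in \cite{PV}, the entropy is assumed to be bounded on $\ce(f)$. An
{\bf\em expanding equilibrium state} of a potential $\varphi:M\to\RR$ is a measure
in $\ce(f)$ that attains the supremum
$$
P_{\ce(f)}(\varphi)=\sup\Big\{h_\mu(f)+\int\varphi\,d\mu\ :\ \mu\in\ce(f)\Big\}.
$$

\begin{maintheorem}\label{thm:A}
Let $f$ be strongly transitive and satisfy \eqref{C1}. Then every H\"older
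continuous $\varphi:M\to\RR$ has at most one expanding equilibrium state.
\end{maintheorem}

\begin{Remark}
This contains Theorem~A of \cite{PV}, which also assumes that $f$ is $C^{1+}$,
that each point has finitely many preimages, and that $\log\|Df^{-1}\|$ satisfies
a local Lipschitz estimate, called {\em (C2)} there.
\end{Remark}

Theorem~\ref{thm:A} is proved in Section~\ref{sec:uniq}. In
Section~\ref{sec:exist} we show that the same lemmas also give Theorem~C of
\cite{PV}, stated next. The results of \cite{PV} on existence for potentials of
small oscillation are not treated here.

\begin{maincorollary}\label{cor:B}
In the setting of Theorem~\ref{thm:A}, suppose that $f$ has a $C^1$ extension
$\bar f:M\to M$ and that $M\setminus\cc$ is a finite union of open sets on which
$f$ is injective. If $h_\nu(\bar f)+\int\varphi\,d\nu<P_{\ce(f)}(\varphi)$ for
every $\bar f$-invariant probability $\nu\notin\ce(f)$, then $\bar f$ has exactly
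one equilibrium state for $\varphi$, and it belongs to $\ce(f)$.
\end{maincorollary}

\section{Basic definitions}\label{sec:def}

The hypotheses do not depend on the Riemannian metric, so we take one that is a
product near $\partial M$. There is then $r_0\in(0,1)$ such that all closed balls
$B_r(x)$ with $0<r\le r_0$ are strongly convex. By a {\bf\em ball} we always mean
one of these.

\subsection{Branches and codes}

A {\bf\em branch} of length $n\ge0$ on a ball $B$ is a continuous map $g:B\to M$
such that $f^n\circ g$ is defined and equal to the identity. The length $|g|=n$ is
part of the data. A branch is $C^1$, and $\|Dg\|:=\max_{y\in B}\|Dg(y)\|$ is a
Lipschitz constant for it. We will use that
\begin{equation}\label{eq:unique}
\text{two branches of the same length on $B$ whose images meet are equal.}
\end{equation}
Indeed, $g(y)=g'(y')$ forces $y=y'$, and the set where $g=g'$ is closed and open in
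$B$, because $f^n$ is locally injective.

\begin{Definition}
The {\bf\em prefixes} of a branch $g$ are the branches $f^j\circ g$, of length
$|g|-j$, where $0\le j\le|g|$. Two branches on $B$ are {\bf\em comparable} if one
is a prefix of the other. A {\bf\em code from $B$ to $B'$} is a finite set of
pairwise incomparable branches on $B$ with images in $B'$. It is
{\bf\em contracting} if $\|Dg\|\le1/2$ for each of its elements.
\end{Definition}

Fix the potential $\varphi$. For a function $u$ on $M$, a branch $g$ on $B$ and a
code $\cw$, define Birkhoff sums and {\bf\em weights} by
$$
S_gu=\sum_{j=0}^{|g|-1}u\circ f^j\circ g,\qquad
w(g)=\min_{B}e^{S_g\varphi},\qquad w(\cw)=\sum_{g\in\cw}w(g).
$$
Since $S_{b\circ a}u=S_au+(S_bu)\circ a$, we have $w(b\circ a)\ge w(a)w(b)$.

\begin{Lemma}\label{lem:compose}
If $\ca$ is a code from $B$ to $B'$ and $\cb$ is a code from $B'$ to $B''$, then
$\cb\circ\ca=\{b\circ a:a\in\ca,\ b\in\cb\}$ is a code from $B$ to $B''$ and
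$w(\cb\circ\ca)\ge w(\ca)w(\cb)$.
\end{Lemma}

\begin{proof}
Suppose that $b\circ a$ is a prefix of $b'\circ a'$. Then $a$ and $a'$ are prefixes
of one branch, so $a=a'$. Hence $b\circ a=b_0\circ a$ for a prefix $b_0$ of $b'$.
By \eqref{eq:unique} we have $b=b_0$, and so $b=b'$. Thus different pairs $(a,b)$
give incomparable branches, which proves both claims.
\end{proof}

\subsection{Backward orbits}

Let $\Omega$ be the space of sequences $\omega=(x_n)_{n\ge0}$ in $M\setminus\cc$
with $f(x_{n+1})=x_n$, and let $\sigma\omega=(x_{n+1})_{n\ge0}$. An ergodic
invariant probability $\mu$ has a natural extension: the $\sigma$-invariant
probability $\hmu$ on $\Omega$ under which every $x_n$ has law $\mu$. The system
$(\sigma,\hmu)$ is invertible mod $0$ and ergodic.

Disintegrate $\mu$ along the fibers of $f$, which are countable, and let $q(y)$ be
the conditional mass of $y$ in its fiber. Let $\PP_x$ be the law of $\omega$ under
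$\hmu$ given $x_0=x$. Since $x_n$ determines the earlier coordinates, for
$\mu$-almost every $x$ this is the Markov chain that steps from a point to its
preimage $y$ with probability $q(y)$. So the cylinder defined by a finite backward
orbit $x,x_1,\dots,x_n$ has probability
\begin{equation}\label{eq:chain}
\PP_x[x_1,\dots,x_n]=q(x_1)\cdots q(x_n).
\end{equation}
Write $\Bor$ for the Borel $\sigma$-algebra. If $f$ is injective on each element of
a countable measurable partition $\cp$, then each element meets each fiber at most
once, and hence
\begin{equation}\label{eq:cond}
H_\mu(\cp\mid f^{-1}\Bor)=-\int\log q\,d\mu.
\end{equation}

Besides Birkhoff's theorem, the proof of Theorem~\ref{thm:A} quotes three textbook
facts \cite{VO,PU,Vi}.
\begin{itemize}
\item (Oseledets, Kingman) If $\mu$ is ergodic and
$\log\|Df^{\pm1}\|\in L^1(\mu)$, then the Lyapunov exponents exist and the smallest
one is $-\lim_{\ell}\frac1\ell\int\log\|(Df^\ell)^{-1}\|\,d\mu$.
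\item (Kolmogorov, Sinai) If $\cp$ is a countable partition of finite entropy whose
forward itineraries separate the points of a set of full measure, then
$h_\mu(f)=H_\mu(\cp\mid f^{-1}\Bor)$.
\item (Jacobs) The entropy of an invariant probability is the average of the
entropies of its ergodic components.
\end{itemize}

\section{Inverse branches of expanding measures}\label{sec:exp}

In this section $f$ satisfies \eqref{C1} and $\mu\in\ce(f)$ is ergodic.

\subsection{Backward contraction}

We begin with a single backward step.

\begin{Lemma}\label{lem:local}
There is a function $\rho=\kappa\, d^{\gamma}\le r_0$, with $\kappa,\gamma>0$
constant, such that for every $x\notin\cc$ the map $f$ is defined and injective on
$B_{\rho(x)}(x)$, and there is a branch $g_x$ of length one on $B_{\rho(x)}(f(x))$
with $g_x(f(x))=x$ and $\|Dg_x\|\le1/\rho(x)$.
\end{Lemma}

\begin{proof}
Let $s=\kappa_0\,d(x)^{\beta+1}$. If the constant $\kappa_0$ is small, then
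$B_s(x)$ misses $\cc$ and, by \eqref{C1}, $\|Df^{\pm1}\|\le1/s$ on this compact
ball. So every path from $f(x)$ of length at most $s^2$ lifts to a path from $x$
inside $B_s(x)$. Lifting the radii of $B_{s^2}(f(x))$ gives a branch $g_x$ on that
ball with $\|Dg_x\|\le1/s$. The map $g_x\circ f$ is defined on $B_{s^3}(x)$. There
it equals the identity, since both are lifts of $f$ that fix $x$. Take
$\rho(x)=s^3$.
\end{proof}

Note that $\log\rho\in L^1(\mu)$. For $0<r\le r_0$, let $\Lambda_r$ be the set of
$\omega=(x_n)\in\Omega$ such that, for every $n\ge0$, there is a branch
$g_{\omega,n}$ of length $n$ on $B_r(x_0)$ with
\begin{equation}\label{eq:block}
g_{\omega,n}(x_0)=x_n\qquad\text{and}\qquad
r\,\|Dg_{\omega,n}\|\le e^{-rn}\rho(x_n).
\end{equation}
By \eqref{eq:unique}, the prefixes of $g_{\omega,n}$ are the $g_{\omega,j}$ with
$j\le n$. Moreover
\begin{equation}\label{eq:close}
\dist(g_{\omega,n}(y),x_n)\le e^{-rn}\rho(x_n)\le e^{-rn}
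\quad\text{for all }y\in B_r(x_0).
\end{equation}
The sets $\Lambda_r$ grow as $r$ decreases, and they are closed in $\Omega$ by the
Arzel\`a--Ascoli theorem.

\begin{Lemma}\label{lem:contract}
Almost every $\omega$ belongs to some $\Lambda_r$.
\end{Lemma}

\begin{proof}
By Birkhoff's theorem, $\frac1n\log\rho(x_n)\to0$ almost surely. So it suffices to
show that, almost surely, the maps $g_{\omega,n}=g_{x_n}\circ\dots\circ g_{x_1}$
are defined on a common ball about $x_0$, on which $\|Dg_{\omega,n}\|$ decays
exponentially. If $\sigma\omega$ has this property then so does $\omega$. By
ergodicity we need only prove it on a set of positive measure.

Choose $\ell$ with $\int\log\|(Df^\ell)^{-1}\|\,d\mu<0$ and put
$R(\omega)=\rho(x_1)\cdots\rho(x_\ell)$. By Lemma~\ref{lem:local}, the branches
$g_{\omega,j}$ with $j\le\ell$ are defined on $B_{R(\omega)}(x_0)$ and have
derivative at most $1/R(\omega)$ there. For $0<t\le1$, let $L_t(\omega)$ be the
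maximum of $\|Dg_{\omega,\ell}(y)\|$ over $B_{tR(\omega)}(x_0)$. The functions
$\log L_t$ are bounded above by $-\log R\in L^1(\hmu)$, and they decrease to
$\log\|Df^\ell(x_\ell)^{-1}\|$ as $t\downarrow0$. Hence we can fix $t$ with
$\int\log L_t\,d\hmu<0$. By Birkhoff's theorem for $\sigma^\ell$, the products
$$
A_k=\prod_{i=0}^{k-1}L_t(\sigma^{i\ell}\omega)
$$
decay exponentially for a set of $\omega$ of positive measure.

Take such an $\omega$ with $\frac1n\log\rho(x_n)\to0$. There is $r>0$ such that
$rA_k\le tR(\sigma^{k\ell}\omega)$ for all $k\ge0$. By induction on $k$, the branch
$g_{\omega,k\ell}$ is defined on $B_r(x_0)$, has derivative at most $A_k$, and
therefore takes values in $B_{tR(\sigma^{k\ell}\omega)}(x_{k\ell})$. For
$k\ell\le n<(k+1)\ell$ we get
$\|Dg_{\omega,n}\|\le A_k/R(\sigma^{k\ell}\omega)$, which decays exponentially.
\end{proof}

\subsection{Rokhlin's formula}

Backward contraction implies that the entropy of $\mu$ comes entirely from the
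choice of a preimage.

\begin{Lemma}\label{lem:rokhlin}
We have $h_\mu(f)=-\int\log q\,d\mu<\infty$.
\end{Lemma}

\begin{proof}
Fix $r$ with $\hmu(\Lambda_r)>0$. Following Ma\~n\'e \cite{Ma}, cut each set
$$
E_k=\{x\notin\cc: e^{-k-1}<\min\{r,\rho(x)\}\le e^{-k}\},\qquad k\ge0,
$$
into $O(e^{k\dim M})$ Borel pieces of diameter at most $e^{-k-1}$. The resulting
partition $\cp$ has finite entropy, because $\sum_kk\mu(E_k)<\infty$ and
$-\mu(E_k)\log\mu(E_k)\le k\mu(E_k)+e^{-k}$. The element containing $x$ lies in
$B_r(x)\cap B_{\rho(x)}(x)$, so $f$ is injective on it. By \eqref{eq:cond}, it
remains to check that itineraries separate points.

By ergodicity of $\sigma^{-1}$, for $\mu$-almost every $x$ there are infinitely
many $n$ such that some $\omega\in\Lambda_r$ begins with
$f^n(x),f^{n-1}(x),\dots,x$. Let $y$ have the same itinerary as $x$, so that
$f^n(y)\in B_r(f^n(x))$. Then $g_{\omega,j}(f^n(y))=f^{n-j}(y)$ for $0\le j\le n$,
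by induction on $j$: both points lie in $B_{\rho(x_j)}(x_j)$, where
$x_j=f^{n-j}(x)$, and they have the same image under $f$. Taking $j=n$ and using
\eqref{eq:close} gives $\dist(x,y)\le e^{-rn}$. Hence $y=x$.
\end{proof}

\section{Uniqueness of expanding equilibrium states}\label{sec:uniq}

Let $f$ and $\varphi$ be as in Theorem~\ref{thm:A}. We may assume that
$\ce(f)\ne\emptyset$ and, subtracting a constant from $\varphi$, that
$$
P_{\ce(f)}(\varphi)=0.
$$

\subsection{A Kraft inequality}

The upper bound on weights uses only the definition of the pressure.

\begin{Proposition}\label{prop:kraft}
Every contracting code $\cw$ from a ball $B$ to itself has $w(\cw)\le1$.
\end{Proposition}

\begin{proof}
Suppose first that all branches in $\cw\ne\emptyset$ have the same length $n$. By
\eqref{eq:unique} they are contractions of $B$ with disjoint images. On their limit
set $X$, the map $f^n$ is therefore conjugate to the full shift over the finite
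alphabet $\cw$. Let $\nu$ be the Bernoulli measure on $X$ with probabilities
$p_g=w(g)/w(\cw)$, and let $\mu=\frac1n\sum_{j<n}f^j_*\nu$. This $f$-invariant
measure has compact support in $M\setminus\cc$ and its exponents are at least
$\frac1n\log2$, so it is expanding. Thus
$$
0\ge n\Big(h_\mu(f)+\int\varphi\,d\mu\Big)
=h_\nu(f^n)+\int\sum_{j<n}\varphi\circ f^j\,d\nu
\ge\sum_{g\in\cw}p_g\log\frac{w(g)}{p_g}=\log w(\cw).
$$

In general, let $L$ be the largest length in $\cw$. By Lemma~\ref{lem:compose}, the
$k$-fold composition $\cw\circ\dots\circ\cw$ is a contracting code of weight at
least $w(\cw)^k$. Its lengths lie between $1$ and $kL$, and we have just seen that
each length contributes at most $1$ to its weight. So $w(\cw)^k\le kL$ for all $k$,
and $w(\cw)\le1$.
\end{proof}

\subsection{Codes from an equilibrium state}

In this subsection $\mu$ is an ergodic expanding equilibrium state. We first find
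return times at which the weight of a backward orbit is at least a fixed multiple
of its probability.

\begin{Lemma}\label{lem:return}
For $\hmu$-almost every $\omega$ and every $\varepsilon>0$, there are infinitely
many $n$ such that
\begin{equation}\label{eq:stop}
\dist(x_n,x_0)<\varepsilon\qquad\text{and}\qquad
e^{\varphi(x_1)+\dots+\varphi(x_n)}>e^{-1}q(x_1)\cdots q(x_n).
\end{equation}
\end{Lemma}

\begin{proof}
By Lemma~\ref{lem:rokhlin}, the function $\psi=\varphi-\log q$ is integrable and
$\int\psi\,d\mu=0$. If the claim fails, there are $\varepsilon>0$, $N\ge1$ and a
set $E\subset\Omega$ of positive measure such that
$$
\omega\in E,\quad n\ge N,\quad \dist(x_n,x_0)<\varepsilon
\quad\Longrightarrow\quad\psi(x_1)+\dots+\psi(x_n)\le-1.
$$
Shrink $E$ so that the coordinates $x_0$ of its points lie in a set of diameter
less than $\varepsilon$. For a typical $\omega\in E$, let $0=n_0<n_1<\cdots$ be the
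times of every $N$th visit of its $\sigma$-orbit to $E$. The implication applies to
$\sigma^{n_i}\omega$ with $n=n_{i+1}-n_i$, so $\sum_{j=1}^{n_k}\psi(x_j)\le-k$.
Dividing by $n_k$ and using Birkhoff's theorem on both sides gives
$\int\psi\,d\mu\le-\hmu(E)/N<0$, a contradiction.
\end{proof}

The essential point of the next proposition is that $c$ and $K$ do not depend on
$N$.

\begin{Proposition}\label{prop:codes}
Let $u:M\to\RR$ be Lipschitz with $\int u\,d\mu>1$. There is a ball $B$ with the
following property. For every ball $B'$ there are $c,K>0$ such that, for every $N$,
some contracting code $\cw$ from $B$ to $B'$ satisfies
\begin{enumerate}
\item[(i)] $|g|\ge N$ for all $g\in\cw$;
\item[(ii)] $w(\cw)\ge c$;
\item[(iii)] $S_gu\ge|g|-K$ on $B$, for every prefix $g$ of an element of $\cw$.
\end{enumerate}
\end{Proposition}

\begin{proof}
By Lemma~\ref{lem:contract} and Birkhoff's theorem, there are $r,K_0>0$ and a set
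$G\subset\Lambda_r$ of positive measure whose points satisfy the conclusion of
Lemma~\ref{lem:return} and
\begin{equation}\label{eq:typical}
u(x_1)+\dots+u(x_n)\ge n-K_0\quad\text{for all }n\ge0.
\end{equation}
Choose $p\notin\cc$ such that $\PP_p(G)>0$ and \eqref{eq:chain} holds at $p$. Put
$B=B_r(p)$ and $\Gamma=\{\omega\in G:x_0=p\}$. By \eqref{eq:close} and H\"older
continuity, there is $\Delta>0$ such that
\begin{equation}\label{eq:dist}
\Big|S_{g_{\omega,n}}v-\sum_{j=1}^nv(x_j)\Big|\le\Delta\ \text{ on $B$,}
\qquad\text{for $v\in\{\varphi,u\}$, $\omega\in\Gamma$ and $n\ge0$.}
\end{equation}

Let $B'$ be a ball. By strong transitivity, $p$ has an iterated preimage in the
interior of $B'$. So there is a branch $\tau:B_{2\varepsilon}(p)\to B'$ for some
$\varepsilon>0$. Set
$$
c=\tfrac12\,e^{-1-\Delta}\,\PP_p(\Gamma)\,w(\tau),\qquad
K=K_0+\Delta+(1+\|u\|_\infty)\,|\tau|.
$$

Given $N$, increase it if necessary so that $e^{-rN}\le\varepsilon$ and
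$e^{-rN}\|D\tau\|\le r/2$. Stop each $\omega\in\Gamma$ at the first time
$n=n(\omega)\ge N$ at which \eqref{eq:stop} holds. Since \eqref{eq:stop} involves
only $x_0,\dots,x_n$, no stopped orbit is a proper initial segment of another. The
stopped orbits thus correspond bijectively to a countable family of pairwise
incomparable branches $g_{\omega,n(\omega)}$. By \eqref{eq:dist}, \eqref{eq:stop}
and \eqref{eq:chain},
$$
w(g_{\omega,n(\omega)})\ge e^{-1-\Delta}\,\PP_p[x_1,\dots,x_{n(\omega)}].
$$
These cylinders cover $\Gamma$, so some finite subfamily $\cw_0$ has weight at
least $\frac12e^{-1-\Delta}\PP_p(\Gamma)$.

By \eqref{eq:close} and \eqref{eq:stop}, $\cw_0$ is a code from $B$ to
$B_{2\varepsilon}(p)$. Let $\cw=\{\tau\}\circ\cw_0$. By Lemma~\ref{lem:compose} it
is a code satisfying (i) and (ii), and it is contracting by \eqref{eq:block} and
the choice of $N$. A prefix of an element of $\cw$ consists of some $g_{\omega,j}$
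with $\omega\in\Gamma$, followed by at most $|\tau|$ further steps. So (iii)
follows from \eqref{eq:typical} and \eqref{eq:dist}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}

Almost every ergodic component of an expanding measure is expanding. By Jacobs'
theorem, almost every component of an expanding equilibrium state is therefore an
expanding equilibrium state. So it is enough to rule out two distinct ergodic ones,
$\mu_1$ and $\mu_2$.

Choose a Lipschitz function $u$ with $\int u\,d\mu_1>1$ and $\int u\,d\mu_2<-1$.
Proposition~\ref{prop:codes}, applied to $(\mu_1,u)$ and to $(\mu_2,-u)$, gives two
balls $B$ and $B'$. Use each as the target ball for the other, and take $c,K$ valid
in both cases. Fix an integer $m>c^{-2}$.

From $\mu_1$, choose successively codes $\ca_1,\dots,\ca_m$ from $B$ to $B'$ with
\begin{equation}\label{eq:scales}
|a'|>2K+\|u\|_\infty|a|\qquad\text{whenever $a\in\ca_i$, $a'\in\ca_j$ and $i<j$.}
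\end{equation}
In particular $|a'|>|a|$, as $\|u\|_\infty>1$. From $\mu_2$, choose a code $\cb$
from $B'$ to $B$ whose branches are longer than all those in
$\ca_1,\dots,\ca_m$. By Lemma~\ref{lem:compose}, each $\cb\circ\ca_i$ is a
contracting code from $B$ to itself of weight at least $c^2$.

Suppose that $b\circ a\in\cb\circ\ca_i$ and $b'\circ a'\in\cb\circ\ca_j$ are
comparable, where $i<j$. Since $|a|<|a'|<|b\circ a|$, we have $a'=b_0\circ a$ for
some prefix $b_0$ of $b$. Property (iii), for $a'$ and for $b_0$, gives
$$
|a'|-K\ \le\ S_{a'}u\ =\ S_au+(S_{b_0}u)\circ a\ \le\ \|u\|_\infty|a|+K,
$$
which contradicts \eqref{eq:scales}.

Hence the $m$ codes $\cb\circ\ca_i$ are disjoint, and their union is a contracting
code from $B$ to itself of weight at least $mc^2>1$. This contradicts
Proposition~\ref{prop:kraft}. \qed

\section{Existence of expanding equilibrium states}\label{sec:exist}

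Rokhlin's formula also gives the semicontinuity of the entropy needed for the
corollary.

\subsection{Proof of Corollary~\ref{cor:B}}

As $\bar f$ has invariant probabilities, the hypothesis on $\varphi$ forces
$\ce(f)\ne\emptyset$. Take ergodic $\mu_n\in\ce(f)$ that converge to an
$\bar f$-invariant probability $\mu$ and satisfy
$h_{\mu_n}(f)+\int\varphi\,d\mu_n\to P_{\ce(f)}(\varphi)$. It suffices to show that
$\limsup_nh_{\mu_n}(f)\le h_\mu(\bar f)$. The hypothesis on $\varphi$ then implies
that $\mu$ is an equilibrium state and that every equilibrium state is expanding,
so Theorem~\ref{thm:A} gives uniqueness.

The function $\log|\det D\bar f|$ is upper semicontinuous and has positive integral
for each $\mu_n$, so its $\mu$-integral is nonnegative. The compact set
$Z=\{\det D\bar f=0\}$ is therefore $\mu$-null, and $\bar f$ is locally injective
outside it. Given $\varepsilon>0$, take a finite partition $\cq$ with $\mu$-null
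boundaries, consisting of a neighborhood $V$ of $Z$ with $\mu(V)<\varepsilon$ and
of sets on which $\bar f$ is injective. Refine it to $\cq'$ by cutting
$V\setminus\cc$ into at most $t$ sets on which $f$ is injective, where $t$ depends
only on $f$. By Lemma~\ref{lem:rokhlin} and \eqref{eq:cond},
\begin{align*}
h_{\mu_n}(f)=H_{\mu_n}(\cq'\mid f^{-1}\Bor)
&\le H_{\mu_n}(\cq\mid f^{-1}\Bor)+H_{\mu_n}(\cq'\mid\cq)\\
&\le h_{\mu_n}(\bar f,\cq)+\mu_n(V)\log t.
\end{align*}
Since the boundaries are $\mu$-null, $\nu\mapsto h_\nu(\bar f,\cq)$ is upper
semicontinuous at $\mu$ and $\mu_n(V)\to\mu(V)$. Hence
$\limsup_nh_{\mu_n}(f)\le h_\mu(\bar f)+\varepsilon\log t$ for every
$\varepsilon>0$. \qed

\end{document}
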